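\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[One-sided gradient estimates]{An optimal one-sided modulus of continuity for the gradient in the Lagrangian mean curvature equation with critical and supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the interior gradient estimate for the critical and supercritical Lagrangian mean curvature equation to a one-sided $C^1$ estimate: the gradient is monotone up to an error of order $1/|\log|x-y||$. The estimate is linear in the oscillation of the solution, holds for viscosity solutions, and needs no regularity of the phase, only that its oscillation be less than $\pi$. Explicit examples show that the logarithmic modulus and the range of phases are optimal, and that there is no two-sided modulus.
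\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interior behavior of the gradient of solutions to the Lagrangian mean curvature equation
\begin{equation}\label{s}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x),\qquad x\in B_1\subset\re^n,\quad n\ge2,
\end{equation}
when $\psi\ge\Theta_c:=(n-2)\pi/2$. Here $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$, and $B_r=B_r(0)$. The case $\psi\le-\Theta_c$ follows on replacing $u$ by $-u$.

\smallskip
The phase $\psi$ is a potential for the mean curvature of the Lagrangian graph $(x,Du(x))$, and constant phases give the special Lagrangian graphs of Harvey-Lawson \cite{HL}. Following Yuan \cite{Y}, the value $\Theta_c$ is called critical, and larger values supercritical. If $\psi\ge\Theta_c+\delta$, then $D^2u\ge-(\cot\delta)I$. This semiconvexity both bounds the gradient and makes it almost monotone, but it is lost as $\delta\to0$.

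\smallskip
The gradient bound is known to survive for regular phases. Bhattacharya-Mooney-Shankar \cite[Theorem 1.1]{BMS} proved for $C^2$ phases $\psi\ge\Theta_c$ that
\begin{equation}\label{bms}
|Du(0)|\le C(n,\|D^2\psi\|_{L^\infty})\big(1+(\osc_{B_1}u)^2\big).
\end{equation}
Chen-Zhou-Zhu \cite{CZZ} recently obtained a bound $C(n,\osc u,\operatorname{Lip}\psi)$ for Lipschitz phases and $n\ge3$.

\medskip
We show that almost monotonicity also survives, with a logarithmic modulus and with no regularity of the phase.

\begin{theorem}\label{main}
Let $\Theta\ge\Theta_c$ and $0<\delta\le\pi$. Let $u\in C(B_1)$ be bounded and satisfy
\begin{equation}\label{range}
\Theta\le F(D^2u)\le\Theta+\pi-\delta
\end{equation}
in the viscosity sense. Put $H=\osc_{B_1}u+n/\delta$. Then for $x\ne y$ in $B_{1/2}$ and $0\le\theta\le1$,
\begin{gather}
|u(x)-u(y)|\le CH|x-y|,\label{lip}\\
u(\theta x+(1-\theta)y)\le\theta u(x)+(1-\theta)u(y)+CH\,\frac{\theta(1-\theta)|x-y|}{\log(2/|x-y|)},\label{semi}
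\end{gather}
where $C$ is an absolute constant. In particular, if $u$ is differentiable at $x$ and $y$, then
\begin{equation}\label{mono}
\big(Du(x)-Du(y)\big)\cdot\frac{x-y}{|x-y|}\ge-\frac{2CH}{\log(2/|x-y|)}.
\end{equation}
\end{theorem}

Condition \eqref{range} holds for solutions of \eqref{s} whenever $\psi\ge\Theta_c$ and $\osc\psi\le\pi-\delta$. A continuous phase has oscillation at most $\pi/2$ on a small ball $B_R$, and then the theorem applies to $u(Rx)/R^2$. In the setting of \eqref{bms}, interpolation allows $1/R=C(1+\|D^2\psi\|_{L^\infty}^{1/2})$, so \eqref{lip} gives
\[
|Du(0)|\le C\big(1+\|D^2\psi\|_{L^\infty}^{1/2}\big)\osc_{B_1}u+Cn.
\]
The bound \eqref{lip} is only the short first step of the proof. The substance of the theorem is \eqref{semi}, and its modulus cannot be improved.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $0<\alpha<1$. There is $N_0=N_0(n,\alpha)$ such that, for each $0<\rho<1/3$, some $v\in C^\infty(\re^n)$ satisfies
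\[
\osc_{B_1}v\le5,\qquad Dv(0)=0,\qquad \partial_nv(\rho e_n)\le-\frac1{12n\log(1/\rho)},\qquad \partial_1v(\rho e_1)\ge\frac15,
\]
and has the following property. For $N\ge N_0$, the phase $\psi_N$ of $u=Nv$ satisfies $\Theta_c<\psi_N<\Theta_c+\pi/2$ in $B_1$ and $\|\psi_N-\Theta_c\|_{C^\alpha(B_1)}\le N_0/N$. Moreover, $\psi_N\to\Theta_c$ in $C^\infty(\overline{B_1})$ as $N\to\infty$.
\end{theorem}

Taking $N=N_0$ shows that no modulus $o(1/|\log\rho|)$ is possible in \eqref{mono}, however the constant depends on $\osc u$ and $\|\psi\|_{C^\alpha}$. Letting $N\to\infty$ shows that no such modulus is possible with a constant linear in $1+\osc u$, even for phases arbitrarily close to $\Theta_c$ in $C^k$. In both settings, the bound on $\partial_1v$ rules out any two-sided modulus for $Du$.

\smallskip
Inequality \eqref{semi} says that $u$ is semiconvex with a modulus. Such functions have convex directional derivatives, are differentiable off a countably $(n-1)$-rectifiable set, and have continuous gradient on the remaining set; see Alberti-Ambrosio-Cannarsa \cite{AAC} and \cite[Chapters 3 and 4]{CS}. This gives the following application.

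\begin{corollary}\label{cor}
Let $u\in C(B_1)$ be a viscosity solution of \eqref{s}, with $\psi\ge\Theta_c$ continuous. Then $u$ is locally Lipschitz. At every $x$, the limit $\lim_{t\downarrow0}(u(x+th)-u(x))/t$ exists and is convex in $h$. The set $\Sigma$ where $u$ is not differentiable is countably $(n-1)$-rectifiable, and $Du$ is continuous on $B_1\setminus\Sigma$. In particular, every differentiable solution is $C^1$.
\end{corollary}

For constant critical and supercritical phases, the gradient estimate is due to Warren-Yuan \cite{WY}, and the Hessian estimate in general dimension to Wang-Yuan \cite{WdY}. For constant subcritical phases, Fan-Li-Wang \cite{FLW} showed that the gradient estimate fails. Li-Wei \cite{LW} recovered it in dimension three below a sharp height.

\smallskip
For variable phases bounded away from $\Theta_c$, see Bhattacharya \cite{B}. Hessian estimates with Lipschitz phase were obtained by Zhou \cite{Z} and Ding \cite{Di}. Combined with Ding's estimate, the gradient bound of \cite{CZZ} controls $D^2u$ by $\osc u$ and $\operatorname{Lip}\psi$ for $n\ge3$, so $\alpha<1$ is necessary in Theorem \ref{sharp}. The proofs in \cite{BMS,CZZ} differentiate the equation, which is not possible under \eqref{range}.

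\smallskip
Our proof of \eqref{lip} uses the doubling of variables of Ishii-Lions \cite{IL}; a two-point function was applied to the subcritical equation in \cite{LW}. For \eqref{semi} we use penalized versions of Korevaar's concavity function \cite{K}. We show that if the slope of $u$ drops by $\omega$ along a short segment, then it drops by nearly $\omega$ along a nearby segment of each larger length. Since $u$ is subharmonic on planes, such a concave corner forces the transversal slopes to spread by a further $\omega$ over a bounded number of dyadic scales. The gradient is bounded by $CH$, so this can continue for at most $CH/\omega$ scales. The main difficulty is that the corner may move as the scale grows, and so lose the slopes already gained. A logarithmic penalty, in Lemma \ref{loglemma}, prevents this.

\section{Proof of the gradient bound}

\textbf{Notation:} we write $Z[\xi]=Z\xi\cdot\xi$ for a symmetric matrix $Z$, and $Z|_V$ for the restriction of this form to a subspace $V$. In this section and the next, $C$ denotes absolute constants.

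\medskip
Let $\mathcal C$ be the set of $Z$ such that $\tr Z|_P\ge0$ for all two-dimensional subspaces $P$, and $\sigma_2(Z|_V)\ge0$ for all three-dimensional subspaces $V$. Given the first condition, the second says that the Frobenius norm of $Z|_V$ is at most its trace. Hence $\mathcal C$ is a closed convex cone containing the nonnegative matrices.

If $F(Z)\ge\Theta_c$, then $Z\in\mathcal C$. Indeed, by eigenvalue interlacing, the restriction of $Z$ to a $k$-dimensional subspace has phase at least $(k-2)\pi/2$. For $k=2$ this gives nonnegative trace. For $k=3$ it gives $1-\sigma_2(Z|_V)=\operatorname{Re}\det(I+iZ|_V)\le0$.

\begin{lemma}\label{alg}
Let $Z\in\mathcal C$, $|e|=1$, $h:=-Z[e]\ge0$, and $\tau,\tau'\perp e$. Then
\begin{gather}
Z[\tau]\ge h|\tau|^2,\label{two}\\
\big|(Ze\cdot\tau')\tau-(Ze\cdot\tau)\tau'\big|^2\le Z[\tau]\,Z[\tau'].\label{three}
\end{gather}
\end{lemma}

\begin{proof}
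The trace condition gives \eqref{two}. The left side of \eqref{three} vanishes if $\tau,\tau'$ are dependent. Otherwise let $P$ be their span and $\zeta$ the projection of $Ze$ onto $P$. Then
\[
0\le\sigma_2(Z|_{P+\re e})=\det Z|_P-h\tr Z|_P-|\zeta|^2.
\]
The left side of \eqref{three} equals $|\zeta|^2|\tau\wedge\tau'|^2$. It is therefore at most $\det Z|_P\,|\tau\wedge\tau'|^2=Z[\tau]Z[\tau']-(Z\tau\cdot\tau')^2$.
\end{proof}

For $K>0$, let $\mathcal S(K)$ be the class of continuous functions $u$ such that, for $C^2$ functions $\varphi$,
\begin{itemize}
\item $D^2\varphi(x)\in\mathcal C$ whenever $\varphi$ touches $u$ from above at $x$;
\item $\lambda_n(D^2\varphi(x))\le K$ whenever $\varphi$ touches $u$ from below at $x$.
\end{itemize}
Every mollification $U$ of such a function satisfies $D^2U\in\mathcal C$. To see this, take $X$ in the dual cone of $\mathcal C$ and $t>0$. Then $X+tI$ is positive definite and lies in the dual cone, so $\tr((X+tI)D^2u)\ge0$ in the viscosity sense. This is subharmonicity in suitable linear coordinates, so it passes to $U$. Now let $t\to0$ and use duality.

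\smallskip
Let $u$ be as in Theorem \ref{main}. If $\Theta\ge\Theta_c+\delta/2$, then $D^2u\ge-\cot(\delta/2)I\ge-(2/\delta)I$ in the viscosity sense. Thus $u+|x|^2/\delta$ is convex, and \eqref{lip} and \eqref{semi} follow at once. Otherwise $F(D^2u)\le n\pi/2-\delta/2$, and therefore $u\in\mathcal S(2n/\delta)$. It remains to treat this case, in which the next lemma gives \eqref{lip}.

\begin{lemma}\label{liplemma}
If $u\in\mathcal S(K)$ in $B_1$ and $M=\osc_{B_1}u$, then $u$ is Lipschitz in $B_{3/4}$ with constant $A=1280M+K$.
\end{lemma}

\begin{proof}
We may assume $M>0$. Fix $z_0\in B_{3/4}$, and let $N=256M$ and $\phi(t)=t-t^2/2$. It suffices to show that
\[
G(z,y)=u(z)-u(y)-A\phi(|z-y|)-N|z-z_0|^2\le0
\]
for $z,y\in\overline{B_{1/8}(z_0)}$, and then to take $z=z_0$.

Suppose not. Replace $u(z)$ by $U(z)$, for a fine mollification $U$, and let $(z,y)$ maximize the new function. Then $G(z,y)>0$. Hence $|z-z_0|<1/16$ and $0<|z-y|<1/16$, so both points are interior. Let $e=(z-y)/|z-y|$ and $Z=D^2U(z)$. Moving $z$ along $e$ gives $Z[e]\le2N-A$.

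Now move $y$ to $y-ae+\tau$ and $z$ to $z+\tau$, where $\tau\perp e$. This produces a function touching $u$ from below at $y$. By \eqref{two}, its Hessian form is
\[
Aa^2+Z[\tau]-2N|\tau|^2\ge(A-4N)(a^2+|\tau|^2).
\]
Since $A-4N>K$, this is a contradiction.
\end{proof}

\section{Proof of the one-sided estimate}

A \emph{chord} is a triple $(x,y,\theta)$ with $x\ne y$ and $0<\theta<1$. We write
\[
\bt=1-\theta,\quad z=\theta x+\bt y,\quad L=|x-y|,\quad e=\frac{x-y}L,\quad r=\theta\bt L,
\]
and call $z$ the center. The drop in the slope of $u$ along the chord is
\[
J=\frac{u(z)-\theta u(x)-\bt u(y)}r=\frac{u(z)-u(y)}{|z-y|}-\frac{u(x)-u(z)}{|x-z|}.
\]
A chord has \emph{size $\rho$} if both arms $|x-z|$ and $|y-z|$ lie in $[\rho/2,2\rho]$. In that case $1/5\le\theta\le4/5$ and $\rho/4\le r\le\rho$.

\begin{proposition}\label{prop}
There are absolute constants $\ep\in(0,1)$ and $C_0>0$ with the following property. Let $A\ge1$, and let $u\in\mathcal S(A)$ in $B_1$ have Lipschitz constant at most $A$. If $J\le1$ for all chords in $B_1$, then $J\le1-\ep/2$ for all chords in $B_{\exp(-C_0A)}$.
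\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given the proposition]
Take $A$ from Lemma \ref{liplemma} with $K=2n/\delta$, so that $K\le A\le CH$. Fix $z\in B_{1/2}$ and set
\[
\omega_j=2A(1-\ep/2)^j,\qquad\rho_0=1/4,\qquad\rho_{j+1}=\rho_j\exp(-2C_0A/\omega_j).
\]
Then $J\le\omega_j$ for all chords in $B_{\rho_j}(z)$. This is clear for $j=0$. For the inductive step, apply the proposition to $u(z+\rho_jx)/(\rho_j\omega_j)$, with $2A/\omega_j$ in place of $A$.

Summing a geometric series gives $\log(2/\rho_{j+1})\le CA/\omega_j$. Hence a chord with center $z$ and $\rho_{j+1}\le L<\rho_j$ has $J\le CA/\log(2/L)$. For $1/4\le L\le1$ the same bound follows from $J\le2A$. This is \eqref{semi}. Letting $\theta\to0$ and $\theta\to1$ in the bound for $J$, and adding, gives \eqref{mono}.
\end{proof}

\textbf{Constants:} put $\mu=10^{-3}$ and $S=10^{25}$. The absolute constants $\kappa\le1/10$ and $\ep\le10^{-5}$ are fixed, independently of each other, in Lemmas \ref{loglemma} and \ref{gain}. Define $\Lambda$ and $N$ by
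\[
\kappa\log\Lambda=3+\log(1+2/\ep),\qquad N=1+\log\Lambda+\log(2+2S).
\]
Finally, $\gamma=c_0/A$, where the absolute constant $c_0>0$ is small in terms of all of these. The four lemmas below will be applied to rescalings of $u$. They all assume that
\begin{equation}\label{hyp}
\begin{gathered}
u\in\mathcal S(\gamma^2)\text{ in a ball }\mathcal B\supset B_{2S},\qquad\operatorname{Lip}u\le A,\\
J\le1\text{ for all chords in }\mathcal B.
\end{gathered}
\end{equation}

\subsection*{The maximum principle for chords}
We maximize functions
\[
G=u(z)-\theta u(x)-\bt u(y)-\Phi=rJ-\Phi
\]
over $x,y\in\overline{B_1}$ and $\theta\in[0,1]$. Thus $L\le2$ and $r\le1/2$. Each penalty $\Phi$ will be continuous, nonnegative where $r=0$, and invariant under $(x,y,\theta)\mapsto(y,x,\bt)$. Where $r>0$, it will be a smooth function of $(x,y,\theta)$ and of the value $u(z)$.

Suppose that $G$ is positive somewhere. Replace $u(z)$ by $U(z)$, also inside $\Phi$, where $U$ is a mollification, and leave $u(x)$ and $u(y)$ unchanged. If the mollification is fine enough, the new function has its maximum at a chord where the original $G$ is positive. We call this a \emph{maximizing chord}.

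Given $a,k\in\re$ and $\tau\perp e$, keep $x$ fixed and vary this chord by
\[
\theta_t=\theta+t\,\frac{k+a}L,\qquad y_t=y+\frac{t\eta}{1-\theta_t},\qquad\eta=\tau-ae.
\]
Then $z_t=z+t(ke+\tau)$ and $r_t=\theta_t|x-z_t|$. With dots denoting derivatives at $t=0$,
\begin{equation}\label{dots}
\dot z=ke+\tau,\qquad\dot r=\bt a+(1-2\theta)k,\qquad L\ddot r=-2k(k+a)+\frac\theta\bt|\tau|^2.
\end{equation}
For any $C^2$ function $\varphi$, Taylor's formula gives
\begin{equation}\label{persp}
\frac{d^2}{dt^2}\Big|_{t=0}(1-\theta_t)\varphi(y_t)=\frac1\bt D^2\varphi(y)[\eta].
\end{equation}
Let $Q(a,\tau,k)$ be the second derivative of $U(z)-\Phi$ along the variation. In each application,
\[
Q=\chi D^2U(z)[\dot z]-b\,\ddot r+E(a,\tau,k),\qquad\chi\ge0,\quad\tfrac12\le b\le2,
\]
for an explicit quadratic form $E$. With $Z=(L\chi/b)D^2U(z)\in\mathcal C$, this reads
\begin{equation}\label{Q}
\frac LbQ=Z[ke+\tau]+2k(k+a)-\frac\theta\bt|\tau|^2+\frac LbE.
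\end{equation}

\begin{lemma}\label{var}
Consider a maximizing chord for a function $u\in\mathcal S(K)$, where $0<K\le10^{-3}$.
\begin{enumerate}
\item[(i)] $Q(0,0,1)\le0$. If $y\in B_1$, then for each linear function $k(a,\tau)$ there is $(a,\tau)\ne0$ with $Q(a,\tau,k(a,\tau))\le K(a^2+|\tau|^2)/\bt$.
\item[(ii)] If $\theta\le1/2$ and
\begin{equation}\label{Econd}
E(0,0,1)\ge-\frac1{20L},\qquad E(a,\tau,0)\ge3Ka^2-\frac{|\tau|^2}{20L}\quad\text{for all }a,\tau,
\end{equation}
then $y\in\partial B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variation $(0,0,1)$ moves neither endpoint, so $Q(0,0,1)\le0$. For the second claim, take $t=1$ and $\eta$ small. The map $\eta\mapsto y_1$ is a local diffeomorphism. Define $\varphi$ near $y$ by
\[
(1-\theta_1)\varphi(y_1)=U(z_1)-\theta_1u(x)-\Phi(x,y_1,\theta_1)-G_{\max},
\]
where $G_{\max}$ is the maximum value. Then $\varphi$ is smooth and touches $u$ from below at $y$. By \eqref{persp}, $D^2\varphi(y)[\eta]=\bt\,Q(a,\tau,k(a,\tau))$, and the claim follows.

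(ii) By (i) and \eqref{Q}, $Z[e]\le-1.9$. By \eqref{two}, $Z[\tau]\ge1.9|\tau|^2$. Therefore
\[
\frac Lb\Big(Q(a,\tau,0)-\frac K\bt(a^2+|\tau|^2)\Big)\ge(1.9-1-0.1-8K)|\tau|^2+\frac LbKa^2.
\]
The right side is positive for $(a,\tau)\ne0$, so (i) excludes $y\in B_1$.
\end{proof}

\subsection*{Passing to longer chords}

\begin{lemma}\label{first}
Suppose that a chord in $B_1$ with center $0$ has $J>1-\ep/2$. Then some chord of size $1$ with center in $\overline{B_{1/10}}$ has $J\ge1-\ep/2-\gamma$.
\end{lemma}

\begin{proof}
Take $\Phi=(1-\ep/2)r-\gamma r^2+\mu|z|^2$, so that $G>0$ at the given chord. At a maximizing chord, $G>0$ and $J\le1$ give the bound on $J$ and $\mu|z|^2\le\ep$. Thus $|z|\le1/10$.

By symmetry, assume $\theta\le1/2$. Here $\chi=1$, $b=1-\ep/2-2\gamma r$, and $E=2\gamma\dot r^2-2\mu|\dot z|^2$. So \eqref{Econd} holds with $K=\gamma^2$, and the endpoint nearer to $z$ lies on $\partial B_1$. Both arms then lie in $[0.9,1.1]$.
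\end{proof}

The next lemma is the key step. It enlarges the chord by the factor $\Lambda$. Unless $J$ increases, the value of a weight $w$ at the center grows by at most $C\Lambda^{1-\kappa}$.

\begin{lemma}\label{loglemma}
Let $\ell$ be affine with $|D\ell|\le A$, and suppose that $w:=u-\ell+\Lambda|\cdot|^2\ge1/\Lambda$ in $\overline{B_1}$. Suppose that a chord of size $1/\Lambda$ with center $0$ and slope drop $J_0$ satisfies
\[
I_0:=J_0-\gamma\log(\Lambda w(0))\ge1-\ep.
\]
Then some chord of size $1$ with center $z\in\overline{B_{1/10}}$ satisfies $J\ge1-2\ep$ and
\[
J-\gamma\log w(z)\ge\beta:=I_0+\gamma(\kappa\log\Lambda-2).
\]
\end{lemma}

\begin{proof}
Fix a smooth function $m$ on $[0,1]$ with $m(\theta)=m(1-\theta)$, with $m(\theta)=\theta$ on $[0,2/5]$, and with $2/5\le m\le1/2$ on $[2/5,3/5]$. Take
\[
\Phi=\beta r+\gamma\Psi+\mu|z|^2,\qquad\Psi=r\log\frac{w(z)}{r^{1-\kappa}m(\theta)^{2\kappa}}.
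\]
The function $\Psi$ extends continuously by zero to $r=0$. At the given chord,
\[
\Psi/r\le\log w(0)+(1-\kappa)\log(4\Lambda)+2\kappa\log5<\log(\Lambda w(0))-\kappa\log\Lambda+2,
\]
so $G>0$ there. For every chord, $\Psi/r\ge\log w(z)\ge-\log\Lambda$. Also $\beta\ge1-\ep$. Thus a maximizing chord satisfies
\begin{equation}\label{values}
1-2\ep\le\beta+\gamma\log w(z)\le\beta+\gamma\Psi/r<J-\mu|z|^2/r.
\end{equation}
This gives both asserted inequalities, and $|z|\le1/10$. It remains to show that $2/5<\theta<3/5$ and that an endpoint lies on $\partial B_1$. Both arms then lie in $[0.6,1.1]$.

From here on, $w$ is formed with $U$ in place of $u$, so that $w\ge1/(2\Lambda)$. Write
\[
\Psi=r\log(w/r)-\kappa r\log r+2\kappa r\log(r/m).
\]
Differentiating twice gives $\chi=1-\gamma r/w\ge0$ and $b=\beta+\gamma(\Psi/r-1+\kappa)$, which lies in $[1/2,2]$ by \eqref{values}. The remainder is
\begin{gather*}
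E=\gamma\Big\{r\Big(\frac{\dot r}r-\frac{\dot w}w\Big)^2+\kappa\frac{\dot r^2}r-2\kappa T\Big\}-2\Big(\mu+\frac{\gamma\Lambda r}w\Big)|\dot z|^2,\\
T=r\Big(\frac{\dot r}r-\frac{m'}m\dot\theta\Big)^2-r\frac{m''}m\dot\theta^2.
\end{gather*}
The last term of $E$ is at least $-3\mu|\dot z|^2$.

\smallskip
\emph{Case 1: $\theta\le2/5$.} Then $|y|\le0.1+\frac23(1.1)<1$. Since $m=\theta$, we have $T=\theta k^2/(\bt L)$. Hence
\[
LE(0,0,1)\ge-2\gamma\kappa-6\mu,\qquad E(a,\tau,0)\ge\tfrac12\gamma\kappa a^2-3\mu|\tau|^2.
\]
So \eqref{Econd} holds with $K=\gamma^2$, contradicting Lemma \ref{var}(ii). The case $\theta\ge3/5$ is symmetric.

\smallskip
\emph{Case 2: $2/5<\theta<3/5$ and $x,y\in B_1$.} By \eqref{dots}, $LT\le C(a^2+k^2)$. We fix $\kappa$ so small that $2\kappa LT\le0.07(a^2+k^2)$. Also $L\dot r^2/r\ge4\dot r^2\ge0.32a^2-4k^2$. Put
\[
q=\frac{\gamma L}b\,\frac{Dw(z)}{w(z)},\qquad\text{so that}\quad|q|\le32c_0\Lambda^2\le\frac1{100}.
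\]
Expanding the first square in $E$ and discarding nonnegative terms, we obtain
\[
\frac LbE\ge\frac\gamma8a^2-10\gamma k^2-2\dot r\,q\cdot\dot z-12\mu|\dot z|^2.
\]
Insert this in \eqref{Q}, and use $|(1-2\theta)k\,q\cdot\dot z|\le|q||\dot z|^2$. With $l=1-\bt\,q\cdot e$, the result is
\[
\frac LbQ\ge Z[ke+\tau]+2lak+1.95k^2-1.55|\tau|^2+\frac\gamma8a^2-2\bt a\,q\cdot\tau.
\]
In particular, $h:=-Z[e]\ge1.95$. Choose $k=(Ze\cdot\tau+la)/h$. Then
\[
Z[ke+\tau]+2lak=Z[\tau]+(Ze\cdot\tau+la)^2/h.
\]
By \eqref{two}, $Z[\tau]-1.6|\tau|^2\ge Z[\tau]/7$. Moreover, $L\gamma^2/(b\bt)\le10\gamma^2\le\min(\gamma/8,0.05)$. So Lemma \ref{var}(i) provides $(a,\tau)\ne0$ with
\begin{equation}\label{key}
\frac17Z[\tau]+\frac{(Ze\cdot\tau+la)^2}h\le2\bt a\,q\cdot\tau.
\end{equation}
The left side is positive. Thus $a\ne0$ and $\tau\ne0$, and we normalize $a=1$. By \eqref{two}, the left side is at least $(2/\sqrt7)|\tau|\,|Ze\cdot\tau+l|$. Hence $|Ze\cdot\tau+l|\le\sqrt7|q|$, and
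\[
-Ze\cdot\tau\ge\tfrac12,\qquad0<Z[\tau]\le14\,q\cdot\tau.
\]

Now vary $x$ instead of $y$. This reverses $e$ and leaves $Z$ and $q$ unchanged. We obtain $\tau'\perp e$ with
\[
Ze\cdot\tau'\ge\tfrac12,\qquad0<Z[\tau']\le14\,q\cdot\tau'.
\]
Let $\sigma=(Ze\cdot\tau')\tau-(Ze\cdot\tau)\tau'$. These inequalities and \eqref{three} give
\[
\frac1{28}\big(Z[\tau]+Z[\tau']\big)\le q\cdot\sigma\le\frac{|q|}2\big(Z[\tau]+Z[\tau']\big).
\]
This contradicts $|q|\le1/100$.
\end{proof}

\subsection*{Spreading of the slopes}
We measure the failure of $p\in\re^n$ to be an approximate subgradient at $z$ by
\[
d(z,p)=\sup_{x\in\mathcal B}\big\{u(z)+p\cdot(x-z)-|x-z|-u(x)\big\}\ge0.
\]
This is convex in $p$. The triangle inequality gives
\begin{equation}\label{transfer}
d(z',p)\le d(z,p)+u(z')-u(z)-p\cdot(z'-z)+|z'-z|.
\end{equation}
If $u$ is differentiable at $z$, then letting $y\to z$ in $J\le1$ shows that $d(z,Du(z))=0$. Taking limits, we see that every $z\in\mathcal B$ has some $p\in\overline{B_A}$ with $d(z,p)=0$.

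\begin{lemma}\label{gain}
Suppose that a chord of size $1$ with center $0$ has $J\ge1-2\ep$, and that $p^\pm\in\overline{B_A}$ satisfy $d(0,p^\pm)\le2\ep$. If the absolute constant $\ep$ is small enough, then there is $\tilde p\in\overline{B_A}$ with
\[
|\tilde p-p^-|\ge|p^+-p^-|+1,\qquad d(0,\tilde p)\le3S+2\ep.
\]
\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes quantities that tend to zero with $\ep$, uniformly in $u$, $n$ and $A$. Let $x_0,y_0$ be the endpoints of the chord and $e_0$ its direction. Put
\[
v=u-u(0)-p^+\cdot x,\qquad s_+=\frac{v(x_0)}{|x_0|},\qquad s_-=\frac{v(y_0)}{|y_0|}.
\]
The hypotheses give
\begin{equation}\label{lower}
v\ge-|x|-2\ep,\qquad s_++s_-\le-1+2\ep.
\end{equation}
Hence $-1-4\ep\le s_\pm\le6\ep$. The same holds with $p^-$ in place of $p^+$, so $|(p^+-p^-)\cdot e_0|\le2$. We can therefore choose a unit vector $\nu\perp e_0$ with
\begin{equation}\label{nu}
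(p^+-p^-)\cdot\nu\ge|p^+-p^-|-2.
\end{equation}

\emph{Step 1: for each integer $3\le j\le S$, there are points $x_j,y_j\in\overline{B_j}$ with}
\begin{equation}\label{floor}
\begin{aligned}
x_j&=je_0+o(1),&\qquad v(x_j)&\le js_++o(1),\\
y_j&=-je_0+o(1),& v(y_j)&\le js_-+o(1).
\end{aligned}
\end{equation}
Consider $v_j(x)=v(jx)/j$. It belongs to $\mathcal S(\ep/2)$, since $S\gamma^2\le\ep/2$. Let $\Pi$ be the projection onto $e_0^\perp$, let $\ep_1=4(4S)^4\ep$, and set
\[
P(z)=\sqrt{\mu\ep}\,(v_j(z)+2\ep)+\mu|z|^2+\ep,\qquad\Xi=\mu\big(\theta|\Pi x|^2+\bt|\Pi y|^2\big).
\]
By \eqref{lower}, $P\ge(\mu|z|^2+\ep)/2$. Also $\Xi\ge\mu rL|\Pi e|^2\ge4\mu r^2|\Pi e|^2$.

Apply the maximum principle to $v_j$ with $\Phi=r-\ep_1r^4+P+\Xi$. The rescaled given chord has $1/(4S)\le r\le1/3$, $P\le2\ep$ and $\Xi=0$, so $G>0$ there. At a maximizing chord,
\begin{equation}\label{small}
r(1-J)+P+\Xi<\ep_1r^4,
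\end{equation}
and all three terms on the left are nonnegative. It follows that
\[
z=o(1),\qquad v_j(z)\le o(1),\qquad4\mu|\Pi e|^2\le\ep_1r^2,\qquad\ep_1r^2\ge2\ep.
\]
Assume $\theta\le1/2$. Here $\chi=1-\sqrt{\mu\ep}$ and $b=1-4\ep_1r^3$. By \eqref{persp},
\[
E=12\ep_1r^2\dot r^2-2\mu|\dot z|^2-2\mu|\Pi\eta|^2/\bt.
\]
Thus $E(0,0,1)\ge-2\mu$, and
\[
E(a,\tau,0)\ge\big(3\ep_1r^2-8\mu|\Pi e|^2\big)a^2-10\mu|\tau|^2\ge2\ep a^2-10\mu|\tau|^2.
\]
By Lemma \ref{var}(ii) with $K=\ep/2$, the nearer endpoint lies on $\partial B_1$. So both arms are $1+o(1)$, and \eqref{small} gives $J\ge1-o(1)$.

Scaling back, and relabeling the endpoints if necessary, we obtain $x_j=je_0+o(1)$ and $y_j=-je_0+o(1)$. The values $v(x_j)$ and $v(y_j)$ are bounded below by \eqref{lower}, so the bounds on $J$ and $v_j(z)$ yield
\[
v(x_j)+v(y_j)\le-j+o(1).
\]
The segment from $x_0$ to $y_j$ contains a point $z'=o(1)$, where $v(z')\ge-o(1)$. The bound $J\le1$ for this chord gives $s_++v(y_j)/j\ge-1-o(1)$. Hence $v(x_j)\le js_++o(1)$. The bound for $v(y_j)$ is symmetric.

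\smallskip
\emph{Step 2: $v(S\nu)>10S$.} Suppose not. Write $x=te_0+s\nu+x''$ with $x''\perp e_0,\nu$, and let $\tilde v=v-\frac12(s_+-s_-)t$. By \eqref{lower} and \eqref{floor}, $\tilde v\le-j/2+o(1)$ at $x_j$ and $y_j$.

Let $\Gamma$ be the closed polygon with vertices $y_S,\dots,y_3,x_3,\dots,x_S,S\nu$. Its vertices are within $o(1)$ of points arranged in cyclic order on the boundary of the triangle $\Delta$ with vertices $\pm Se_0$ and $S\nu$. So $\Gamma$ is a Jordan curve, and its projection to the $(t,s)$-plane winds once around $(0,1)$.

Apply $J\le1$ along each edge. On the edges near the base of $\Delta$, which have length at most $6+o(1)$, we get $\tilde v\le-|t|/2+3/2+o(1)$. On the other two edges we get $\tilde v\le(10+\sqrt2)s-|t|/2+o(1)$. Thus
\[
\tilde v\le12s-|t|/2+2\qquad\text{on }\Gamma.
\]
With $\zeta=1+s+it$, consider the harmonic function
\[
W(t,s)=12s+3+\frac1\pi\Big(\operatorname{Re}(\zeta\log\zeta)-s\log\frac S2\Big).
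\]
We have $\operatorname{Re}(\zeta\log\zeta)\ge(1+s)\log|\zeta|-\pi|t|/2$. Also $|\zeta|\ge1$ on the base of $\Delta$, and $|\zeta|\ge S/2$ on its other sides. Hence $W\ge12s-|t|/2+3$ on $\partial\Delta$, and so
\[
f:=\tilde v-W+|x''|^2\le0\qquad\text{on }\Gamma.
\]

By Douglas's solution of the Plateau problem \cite{Do}, there is a continuous map $X$ from the closed unit disc to $\re^n$ which is harmonic and weakly conformal in the interior and maps the circle homeomorphically onto $\Gamma$. Its image lies in the convex hull of $\Gamma$, where $s>-1/2$ and $x''=o(1)$.

There the Hessian of $-W+|x''|^2$ has eigenvalues $\pm1/(\pi|\zeta|),2,\dots,2$, so its trace on every plane is nonnegative. The same is true for mollifications of $\tilde v$. A smooth function $\varphi$ with this property is subharmonic on minimal discs (compare \cite{HL2}), because $\Delta(\varphi\circ X)=D^2\varphi[X_1]+D^2\varphi[X_2]\ge0$. Hence $f\circ X$ is subharmonic, and $f\circ X\le0$.

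By the winding number, the disc contains a point with $(t,s)=(0,1)$. At that point, \eqref{lower} gives
\[
-1-o(1)\le\tilde v\le W(0,1)=15-\frac1\pi\log\frac S8<-2.
\]
This is a contradiction for small $\ep$, and we fix $\ep$ accordingly.

\smallskip
\emph{Step 3: the new slope.} Choose $\hat p\in\overline{B_A}$ with $d(S\nu,\hat p)=0$, and let $g=(\hat p-p^+)\cdot\nu$. By \eqref{transfer} and Step 2,
\[
0\le d(0,\hat p)\le-v(S\nu)+Sg+S\le S(g-9).
\]
So $g\ge9$, and $\tilde p=p^++(3/g)(\hat p-p^+)$ is a convex combination of $p^+$ and $\hat p$. Convexity of $d$ gives $d(0,\tilde p)\le2\ep+3S$. By \eqref{nu}, $(\tilde p-p^-)\cdot\nu\ge|p^+-p^-|+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $|z|\le\rho\le\gamma^2/A$, then $u(z+\rho x)/\rho$ satisfies \eqref{hyp}. This rescaling preserves $J$ and divides $d$ by $\rho$, where $d$ is now defined using the ball $B_1$.

A \emph{state at scale $\rho$} consists of a chord of size $\rho$ with center $z\in\overline{B_\rho}$, together with two vectors $p^\pm\in\overline{B_A}$. Put $\bar d(x)=\frac12\big(d(x,p^+)+d(x,p^-)\big)$, and define
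\[
I_0=J-\gamma\log\big(2+\bar d(z)/\rho\big),\qquad V=I_0+N\gamma|p^+-p^-|.
\]
Since $N\gamma|p^+-p^-|\le2Nc_0\le\ep/4$, every state has $V\le1+\ep/4$.

\smallskip
\emph{Claim: if $V\ge1-3\ep/4$ and $\rho':=\Lambda\rho\le\gamma^2/A$, then some state at scale $\rho'$ has $V'\ge V+\gamma$.}

Note that $I_0\ge1-\ep$. Set
\[
w(x)=\bar d(z)+u(x)-u(z)-\frac{p^++p^-}2\cdot(x-z)+\frac{|x-z|^2}\rho+2\rho.
\]
By \eqref{transfer}, $w\ge\bar d+\rho$. Apply Lemma \ref{loglemma} to $u(z+\rho'x)/\rho'$ with the weight $w(z+\rho'x)/\rho'$. We obtain a chord of size $\rho'$, with center $z'\in\overline{B_{\rho'}}$ and slope drop $J'\ge1-2\ep$, such that
\begin{equation}\label{step}
J'-\gamma\log\Big(\frac{\bar d(z')}{\rho'}+\frac1\Lambda\Big)\ge I_0+\gamma\big(1+\log(1+2/\ep)\big).
\end{equation}

If $\bar d(z')\ge\ep\rho'$, keep $p^\pm$. Then $2+\bar d(z')/\rho'\le(1+2/\ep)\bar d(z')/\rho'$, so \eqref{step} gives $V'\ge V+\gamma$.

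If $\bar d(z')<\ep\rho'$, apply Lemma \ref{gain} to $u(z'+\rho'x)/\rho'$, and replace $p^+$ by $\tilde p$. The new value of $\bar d(z')$ is at most $2S\rho'$. By \eqref{step}, $J'\ge I_0-\gamma\log\Lambda$. Hence
\[
V'\ge V+\gamma\big(N-\log\Lambda-\log(2+2S)\big)=V+\gamma.
\]
This proves the claim.

\smallskip
Let $j_0=\lceil1/\gamma\rceil$ and $\rho_*=\Lambda^{-j_0}\gamma^2/A$. Since $\gamma=c_0/A$, we have $\rho_*/2\ge\exp(-C_0A)$ for an absolute constant $C_0$. Suppose that a chord in $B_{\rho_*/2}$ has $J>1-\ep/2$. Lemma \ref{first}, applied at scale $\rho_*$ about its center, gives a chord of size $\rho_*$ with center $z\in B_{\rho_*}$ and $J\ge1-\ep/2-\gamma$. Choose $p^+=p^-\in\overline{B_A}$ with $d(z,p^\pm)=0$. This state has $V\ge1-3\ep/4$. Applying the claim $j_0$ times yields a state with $V\ge2-3\ep/4>1+\ep/4$, which is impossible.
\end{proof}

\section{Proof of optimality}

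\begin{proof}[Proof of Theorem \ref{sharp}]
Here $C$ depends only on $n$ and $\alpha$. Write $x=(x',x_n)$, and let $\Pi$ be the projection onto $\{x_n=0\}$. Put
\[
s=(|x'|^2+\rho^2)^{1/2},\qquad R=(|x|^2+\rho^2)^{1/2},\qquad v_\beta=\frac1{1+\beta}\Big(s^{1+\beta}-\frac\beta{3n}R^{1+\beta}\Big).
\]
We take
\[
v=v_\beta+v_\eta,\qquad\beta=\frac1{\log(1/\rho)},\qquad\eta=\frac{1-\alpha}4.
\]
Then $\osc_{B_1}v\le5$ and $Dv(0)=0$. Since $\rho^\beta=\exp(-1)$, we have
\[
\partial_nv_\beta(\rho e_n)=-\frac\beta{3n}2^{(\beta-1)/2}\rho^\beta\le-\frac\beta{12n},\qquad
\partial_1v_\beta(\rho e_1)=\Big(1-\frac\beta{3n}\Big)2^{(\beta-1)/2}\rho^\beta\ge\frac15.
\]
The corresponding derivatives of $v_\eta$ have the same signs. This proves the assertions about $v$.

Write $Z=D^2v=P-T$, where $P=\Pi P\Pi$ comes from the powers of $s$ and $T$ from the powers of $R$. With $g=\beta s^{\beta-1}+\eta s^{\eta-1}$, direct differentiation gives
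\[
P\ge g\Pi,\qquad\frac{\eta^2}{3n}R^{\eta-1}I\le T\le\frac g{3n}I.
\]
The eigenvalues of $Z$ therefore satisfy
\[
\lambda_n\le-\frac{\eta^2}{3n}R^{\eta-1},\qquad\lambda_{n-1}\ge\Big(1-\frac1{3n}\Big)g\ge2n|\lambda_n|.
\]
In particular $|Z^{-1}|\le CR^{1-\eta}$, and
\begin{equation}\label{phase}
\psi_N=\Theta_c-\tr\arctan(Z^{-1}/N)<\Theta_c+\pi/2.
\end{equation}
This shows that $\psi_N\to\Theta_c$ smoothly, and that $|\psi_N-\Theta_c|\le C/N$ in $B_1$. For $N\ge C$ we have $N|\lambda_n|\ge1$ in $B_1$, and then
\begin{equation}\label{above}
\psi_N-\Theta_c\ge\arctan\frac1{N|\lambda_n|}-\frac{n-1}{N\lambda_{n-1}}\ge\Big(\frac\pi4-\frac12\Big)\frac1{N|\lambda_n|}>0.
\end{equation}

It remains to bound the H\"older seminorm uniformly in $\rho$. In $B_5$ we have $|T|\le C/R$, $|DT|\le C/R^2$, and $|DP|\le C/s^2$. The identity
\[
(\Pi Z\Pi)\,\Pi Z^{-1}=\Pi+\Pi T(I-\Pi)Z^{-1}
\]
gives $|\Pi Z^{-1}|\le Cs^{1-\eta}(1+R^{-\eta})\le Cs^{1-2\eta}$. Consequently
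\[
|D(Z^{-1})|\le C\big(|\Pi Z^{-1}|^2|DP|+|Z^{-1}|^2|DT|\big)\le Cs^{-4\eta}.
\]
By \eqref{phase}, $|D\psi_N|\le CN^{-1}|x'|^{\alpha-1}$ in $B_5$.

Given $x,y\in B_1$ at distance $L$, choose a unit vector $\nu\perp e_n$ with $\nu\cdot x\ge0$. Integrate along the polygonal path through $x$, $x+2L\nu$, $y+2L\nu$, $y$. On the first and last segments use $|z'|\ge|z\cdot\nu|$, and on the middle one use $|z'|\ge L$. This gives $|\psi_N(x)-\psi_N(y)|\le CL^\alpha/N$.
\end{proof}

\begin{remark}
The range of phases in \eqref{range} cannot be enlarged.

\smallskip\noindent
1. The condition $\delta>0$ is needed. Let $u=R^\beta+n|x|^2$ with $\beta=1-1/(4n)$. At each point, either $\lambda_n\ge-1$ and $\lambda_{n-1}\ge2n$, or $\lambda_n<-1$ and $\lambda_{n-1}\ge4n|\lambda_n|$. As in \eqref{above}, the phase lies in $(\Theta_c,\Theta_c+\pi)$. The limit of $u$ as $\rho\to0$ is not Lipschitz.

\smallskip\noindent
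2. The condition $\Theta\ge\Theta_c$ is needed. The phase of $u=N|x'|^2-(x_n^2+\rho^2)^{1/2}$ lies between $\Theta$ and $\Theta+\pi/2$, where $\Theta=(n-1)\arctan(2N)-\pi/2$ can be arbitrarily close to $\Theta_c$. The limit as $\rho\to0$ has a concave corner, so no one-sided modulus holds.
\end{remark}

\begin{remark}
The dimension $n-1$ in Corollary \ref{cor} is attained. For large $N$, the function $u=|x_n|+|x_n|^{3/2}+N|x'|^2$ is a viscosity solution with the continuous supercritical phase
\[
\psi=\frac\pi2-\arctan\Big(\frac43|x_n|^{1/2}\Big)+(n-1)\arctan(2N).
\]
On $\{x_n=0\}$ no test function touches $u$ from above, and those touching from below have phase less than $\psi$ by interlacing.
\end{remark}

\begin{remark}
The phases in Theorem \ref{sharp} are not constant. We do not know whether the constant phase equation admits a better one-sided modulus with a constant that is still linear in $\osc u$.
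\end{remark}

\end{document}
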